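\documentclass[a4paper,12pt,reqno]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\cL{\mathcal L}
\def\cH{\mathcal H}
\def\cC{\mathcal C}
\def\one{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}\par\nopagebreak\noindent}

\title{\bf Persistence along a road in an unbounded ecological niche facing climate change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the road-field model of Berestycki, Ducasse and Rossi for a population whose niche moves at speed $c>0$ along a line with diffusivity $D$, the diffusivity of the surrounding field being $d$. These authors proved that a generalized principal eigenvalue determines the long-time behavior when the niche is bounded, and left the unbounded case open. We solve this problem for niches that are bounded only ahead, and arbitrary in all other directions. If $D\geq d/2$, in particular for every fast road, there is a unique and globally attractive positive steady state when the eigenvalue is negative, and there is none otherwise. For slower roads the same holds if the mortality ahead of the niche exceeds $c^2(d-2D)/4D^2$, and this constant is optimal. We also prove that, in any environment, two steady states that are ordered on a line transverse to the road are ordered everywhere behind it. The system cannot be symmetrized when $D\neq d$. The proofs rest on a Liouville-type theorem, obtained by truncating a stream function.
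\end{abstract}

\section{Setting of the problem and main results}

\subsection{Introduction}

When the climate warms, the region where a species can reproduce is displaced, and the species has to follow it. Reaction-diffusion models for this situation were proposed in \cite{PL,BDNZ}. The ability to follow may depend on linear features of the landscape, such as roads, along which individuals move differently. These are described by the road-field system of Berestycki, Roquejoffre and Rossi \cite{BRR}.

Berestycki, Ducasse and Rossi \cite{BDR2} brought the two effects together. The basis of their analysis is that a single number, the generalized principal eigenvalue, determines the outcome. If it is negative, the population converges to a unique profile that travels with the niche. Otherwise no such profile exists and the population dies out. Their proof requires the niche to be bounded.

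A niche defined by temperature is not of this kind. It is a belt of latitudes, or the whole warm side of an isotherm. It has a leading edge, but it is unbounded sideways and possibly to the rear. The population may then be sustained by immigration from arbitrarily remote places, and an eigenvalue computed by exhausting the space with bounded sets has no reason to detect this. In \cite[Section 5]{BDR2}, the uniqueness of the steady state, the convergence to it and the eigenvalue criterion are all left open for unbounded niches. We address the following questions.

\begin{question}\label{q1}
Does the principal eigenvalue still determine the steady states and the long-time behavior when the moving niche is unbounded?
\end{question}
\begin{question}\label{q2}
Can the road sustain a population that the eigenvalue does not detect?
\end{question}

\subsection{The model}

The field is the half-plane $\Omega=\R\times(0,+\infty)$ and the road is its boundary. The densities on the road and in the field are $u(t,x)$ and $v(t,x,y)$. The environment moves to the right with speed $c$. In the frame that moves with it, the model of \cite{BDR2} is
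\begin{equation}\label{mf}
\begin{cases}
\partial_tu-D\partial_{xx}u-c\partial_xu=\nu v|_{y=0}-\mu u, & t>0,\ x\in\R,\\
\partial_tv-d\Delta v-c\partial_xv=f(x,y,v), & t>0,\ (x,y)\in\Omega,\\
-d\partial_yv|_{y=0}=\mu u-\nu v|_{y=0}, & t>0,\ x\in\R.
\end{cases}
\end{equation}
The constants $c,d,D,\mu,\nu$ are positive. Initial data are continuous, bounded and non-negative. They need not have compact support, so the population may initially fill its niche. Stationary solutions of \eqref{mf} are waves forced by the shift.

We assume throughout that $f(x,y,v)=v\,g(x,y,v)$, where $g$ is bounded and Lipschitz-continuous on $\overline\Omega\times[0,S']$ for every $S'>0$, and that, for some $S>0$,
\begin{equation}\label{KPP}
v\mapsto g(x,y,v)\ \text{ is strictly decreasing},\qquad g(x,y,v)<0\ \text{ for } v\geq S.
\end{equation}
The growth rate at low density is $m(x,y):=g(x,y,0)$. We let $\lambda_1$ denote the generalized principal eigenvalue of the linearization of \eqref{mf} at $(0,0)$, whose definition is recalled in Section \ref{sec:def}. The environment far ahead of the niche is measured by
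$$
m_+:=\limsup_{x\to+\infty}\ \sup_{y\geq0}m(x,y).
$$
We say that the niche is \emph{bounded ahead} if $m_+<0$. This puts no restriction on $m$ in any half-plane $\{x<L\}$.

\subsection{Related models and previous results}

The starting point is the following result. Statements of \cite{BDR2} are numbered as in its arXiv version.

\begin{prop}[{\cite[Theorem 1.4]{BDR2}}]\label{old}
Assume that $\limsup_{|(x,y)|\to+\infty}m(x,y)<0$. If $\lambda_1<0$, then \eqref{mf} has a unique positive bounded stationary solution, which attracts all solutions with non-zero compactly supported data. If $\lambda_1\geq0$, there is no such stationary solution, and these solutions tend to zero.
\end{prop}

For unbounded niches, \cite[Theorem 5.2]{BDR2} shows that solutions with non-zero compactly supported data stay locally away from zero if $\lambda_1<0$, and vanish locally if $\lambda_1>0$. It does not settle uniqueness, nor the existence of steady states when $\lambda_1\geq0$. Periodic environments without a shift are treated in \cite{Aff}.

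More is known for scalar equations. Berestycki and Rossi studied moving niches in the whole space and in cylindrical-type domains \cite{BR1,BR2}. Vo \cite{Vo} considered environments of mixed type, and Berestycki and Fang \cite{BF} described the existence and multiplicity of forced waves on the line. Uniqueness of steady states in general unbounded environments was studied in \cite{BHR,BG,MT}, and Rossi and Tough \cite{RT} recently found a sharp dimension threshold for it. Berestycki and Graham \cite{BG} point out that uniqueness fails in general for operators that are not self-adjoint.

In the scalar equation the drift $c\partial_x$ causes little trouble, because the operator is symmetric for the weight $e^{cx/d}$. In \eqref{mf}, the field requires the weight $e^{cx/d}$, the road requires $e^{cx/D}$, and the exchange terms require the two weights to agree. Thus no weight makes the system symmetric when $D\neq d$. The defect is measured by
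\begin{equation}\label{gamma}
\gamma:=\frac cd-\frac cD .
\end{equation}

Finally, we recall from \cite{BRR} that, for $f=v(1-v)$ and in the fixed frame, the population spreads along the road with a speed $c_H\geq2\sqrt d$. The inequality is strict exactly when $D>2d$.

\subsection{Main results}

Writing $a^\pm:=\max\{\pm a,0\}$, we set
$$
\delta_\star:=\frac{c^2}{4D^2}\,(d-2D)^+ .
$$

\begin{theorem}\label{main}
Assume that $m_+<-\delta_\star$. For $D\geq d/2$, this only means that the niche is bounded ahead.
\begin{enumerate}[(i)]
\item If $\lambda_1<0$, system \eqref{mf} has exactly one positive bounded stationary solution. Every solution with a non-zero initial datum converges to it locally uniformly as $t\to+\infty$.
\item If $\lambda_1\geq0$, system \eqref{mf} has no positive bounded stationary solution. Every solution converges to zero locally uniformly as $t\to+\infty$.
\end{enumerate}
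\end{theorem}

This answers Question \ref{q1} positively for all fast roads and all niches bounded ahead. No periodicity, monotonicity or limit at infinity is required of the environment, and the critical case $\lambda_1=0$ is included. The convergence in (ii) is in general not uniform, see Corollary \ref{front}.

The constant $\delta_\star$ cannot be lowered.

\begin{theorem}\label{sharp}
Let $c,d,D,\nu>0$ and let $\delta<\delta_\star$ be a real number. For every sufficiently small $\mu>0$, there is a nonlinearity $f$ with $m_+\leq-\delta$ such that $\lambda_1\geq0$ and \eqref{mf} has a positive bounded stationary solution.

If $0<\delta<\delta_\star$, one can take $f=m(x,y)v-v^N$ for some integer $N\geq2$, with $m\leq-\delta$ outside a sequence of unit discs centered on the line $x=0$. There is then a continuum of positive bounded stationary solutions.
\end{theorem}

The answer to Question \ref{q2} is therefore affirmative, but for niches bounded ahead this can happen only if $D<d/2$. In the example, individuals leave a favorable patch, diffuse far ahead and enter the road. They move little there, so the shifting environment overtakes them and they reach another patch, closer to the road. Each patch is thus fed by a more remote one. The threshold $d=2D$ mirrors the threshold $D=2d$ of \cite{BRR}.

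Our third result needs no assumption on the niche or on the diffusivities.

\begin{theorem}\label{behind}
Let $(u_1,v_1)$ and $(u_2,v_2)$ be positive bounded stationary solutions of \eqref{mf} and let $L\in\R$. If $u_2(L)\leq u_1(L)$ and $v_2(L,\cdot)\leq v_1(L,\cdot)$, then $u_2\leq u_1$ and $v_2\leq v_1$ in the whole region $x\leq L$.
\end{theorem}

In particular, the trace of a steady state on a vertical line determines it behind that line. Any multiplicity of steady states must come from ahead.

As an application, we consider a niche that expands to the right.

\begin{cor}\label{front}
Let $D\geq d/2$ and $f=m(x,y)v-v^2$. Assume that $m\leq1$, that $m_+<0$, and that $m\to1$ as $x\to-\infty$, locally uniformly in $y$.
\begin{enumerate}[(i)]
\item If $c<c_H$, there is a unique positive bounded forced wave, and it attracts all non-zero solutions, locally uniformly.
\item If $c\geq c_H$, there is no such wave and all solutions of \eqref{mf} tend to zero locally uniformly. Nevertheless, $\liminf_{t\to+\infty}\sup_\Omega v(t,\cdot)>0$ for every non-zero solution.
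\end{enumerate}
\end{cor}

Statement (ii) also answers the last question of \cite[Section 5]{BDR2}: local extinction can occur without extinction.

Let us describe the method. Two distinct ordered steady states give a linear system with a bounded positive solution and a strict positive supersolution. From these we build a flow of unit intensity issued from a point of the road. For a symmetric system this flow would have finite energy, and cutoff functions would show that this is impossible in the plane. That is the classical mechanism behind the Liouville theorem of Berestycki, Caffarelli and Nirenberg \cite{BCN} and the transience criterion of T.~Lyons \cite{Ly}.

Here the road acts as an electromotive force of strength $\gamma$. It drives closed loops whose energy we cannot control. We discard them by truncating the stream function of the flow. Because the road is the boundary of a planar domain, what remains of the flow runs along the road only away from the source, and with intensity at most one. This leads to an explicit energy bound, Lemma \ref{planar}, which is the key new estimate. The idea that only self-avoiding paths should matter has a counterpart for finite Markov chains in \cite{MN}.

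Theorems \ref{main} and \ref{behind} are proved in Section \ref{sec:long}, Theorem \ref{sharp} in Section \ref{sec:slow}, and Corollary \ref{front} in Section \ref{sec:front}.

\section{The generalized principal eigenvalue and the long-time behavior}\label{sec:long}

\subsection{Definitions and basic properties}\label{sec:def}

From now on we replace $u$ by $\frac\mu\nu u$. The exchange terms in the first and third lines of \eqref{mf} become $\mu(v-u)$ and $\nu(u-v)$. Pairs are denoted by capital letters, as in $W=(w_0,w)$, where $w_0$ is defined on the road and $w$ in the field. Products and inequalities between pairs are taken componentwise. In expressions on the road, $w$ stands for its trace.

Given a potential $V$ and a source $F$ on $\overline\Omega$, we write $\cL_VW=F$ for the system
\begin{equation}\label{lin}
\begin{cases}
-Dw_0''-cw_0'+\mu(w_0-w)=0 & \text{on }\R,\\
-d\Delta w-c\partial_xw-Vw=F & \text{in }\Omega,\\
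-d\partial_yw+\nu(w-w_0)=0 & \text{on }\{y=0\}.
\end{cases}
\end{equation}
The notation $\cL_VW\geq F$ (resp.\ $\leq F$) means that all three equalities are replaced by $\geq$ (resp.\ $\leq$). Potentials are always bounded and locally Lipschitz-continuous. By the strong maximum principle and Hopf's lemma, a non-zero $W\geq0$ with $\cL_VW\geq0$ is positive on $\R$ and on $\overline\Omega$. With $a:=\nu/\mu$, the bilinear form associated with \eqref{lin} is
$$
B(W,Z):=\int\big(d\nabla w\cdot\nabla z-cz\,\partial_xw-Vwz\big)
+a\int\big(Dw_0'z_0'-cw_0'z_0\big)+\nu\int(w_0-w)(z_0-z).
$$
The first integral is over the field and the other two are over the road.

Following \cite{BDR1}, $\lambda_1$ is the supremum of the numbers $\lambda$ for which there is a non-zero pair $(\phi_0,\phi)\geq0$, locally in $W^{2,p}$ with $p>2$, such that the three left-hand sides of \eqref{lin} with $V=m$ are at least $\lambda\phi_0$, $\lambda\phi$ and $0$. The next result does not require a bounded niche.

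\begin{prop}[{\cite[Theorems 2.1 and 2.2]{BDR1}; see \cite[Sections 2.1 and 5]{BDR2}}]\label{gpe}
There is a positive pair for which these three left-hand sides are equal to $\lambda_1\phi_0$, $\lambda_1\phi$ and $0$. Moreover, $\lambda_1$ is the decreasing limit, as $R\to+\infty$, of the principal eigenvalues $\lambda_1^R$ on the half-discs of radius $R$, with Dirichlet conditions on the half-circle and at the points $\pm R$ of the road.
\end{prop}

We also use the strong parabolic comparison principle for bounded sub- and supersolutions of road-field systems, together with its standard consequences; see \cite[Section 3]{BRR} and \cite[Section 2.3]{BDR2}. These are as follows. Two ordered stationary solutions are either equal or strictly ordered. The solution issued from a bounded non-negative stationary supersolution (resp.\ generalized subsolution) decreases (resp.\ increases) to a stationary solution, locally uniformly. If $\lambda_1^R<0$, small multiples of the corresponding eigenfunction, extended by zero, are generalized subsolutions of \eqref{mf}.

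\begin{lemma}\label{PL}
Let $X\subset\R$ be an open interval, and let $V\leq-\delta<0$ for $x\in X$. Let $T$ be continuous up to the boundary and bounded from above. If $\cL_VT\leq0$ classically for $x\in X$, and $T\leq0$ for $x\in\partial X$, then $T\leq0$.
\end{lemma}

\begin{proof}
Let $d\beta^2=\delta/2$ and
$$
\Theta:=\cosh(\e x)\Big(\cosh\beta+\tfrac d\nu\beta\sinh\beta,\ \cosh(\beta(y-1))\Big).
$$
For small $\e>0$, this pair satisfies the third line of \eqref{lin}, is a strict supersolution of the first two with $F=0$, and tends to $+\infty$ at infinity. Suppose that $T-s\Theta$ is positive somewhere for some $s>0$. Then the largest value of its two components is attained, at a point with $x\in X$. The first line of \eqref{lin} shows that the road component does not attain it. The third line then excludes a point with $y=0$, and the second line excludes a point with $y>0$. Hence $T\leq s\Theta$ for all $s>0$.
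\end{proof}

Suppose that $V\leq-\delta<0$ everywhere, and let $F\geq0$ be bounded and locally Lipschitz-continuous. Then $\cL_VW=F$ has a unique bounded solution, which is non-negative and which we denote by $G_VF$. Indeed, $B$ is coercive on $H^1(\R)\times H^1(\Omega)$, by the trace inequality. For $F\in L^2$, the Lax--Milgram theorem gives a solution in this space, which is bounded and classical by local estimates. Lemma \ref{PL} yields uniqueness and $0\leq G_VF\leq\delta^{-1}\sup F$. The general case follows by monotone approximation of $F$.

\subsection{A Liouville-type result}

\begin{prop}\label{liouville}
Let $V\leq-\delta$ for $x\geq0$, with $\delta>\delta_\star$. Assume that there is a positive pair $P$, locally in $W^{2,p}$ with $p>2$, such that $\cL_VP\geq\zeta$, where $\zeta$ is continuous and positive on $\overline\Omega$. Then $\cL_VW=0$ has no positive bounded solution.
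\end{prop}

In the whole of this subsection we assume, by contradiction, that such a solution $W$ exists. We normalize it by $w_0(0)=1$.

\subsubsection{Decay ahead of the niche}

\begin{lemma}\label{decay}
The following bounds hold for $x\geq0$.
\begin{enumerate}[(i)]
\item If $D\geq d$, then with $\alpha:=c/2D$ and $\beta:=\sqrt{\delta/d}$,
$$
w\leq C\big(e^{-cx/d}+e^{-\alpha x-\beta y}\big),\qquad w_0+|w_0'|+w+|\nabla w|\leq Ce^{-\alpha x}.
$$
\item If $D<d$, then $w_0+w\leq Ce^{-\alpha x}$ for some $\alpha>\max\{c/d,\,c/2D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i), let $K:=\max\{1,4D\mu/c^2\}$. Since $\alpha\leq c/d$, the pair
$$
\big(Ke^{-\alpha x},\ e^{-cx/d}+Ke^{-\alpha x-\beta y}\big)
$$
is a supersolution for $x>0$, and both components are at least $1$ at $x=0$. Lemma \ref{PL} gives the bounds on $w_0$ and $w$. Those on the derivatives follow from local estimates, first on the road and then for the Robin problem in the field.

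In case (ii), the function $d\alpha^2-c\alpha$ takes the value $\delta_\star$ at $\alpha=\max\{c/d,c/2D\}$, and this number is smaller than $c/D$. We can thus choose a slightly larger $\alpha\leq c/D$ with $d\alpha^2-c\alpha\leq\delta$. Then $(e^{-\alpha x},e^{-\alpha x})$ is a supersolution for $x>0$, and Lemma \ref{PL} applies again.
\end{proof}

\subsubsection{The Green function on bounded domains}

We call \emph{admissible} a bounded simply connected open polygon $Q\subset\Omega$, with Lipschitz boundary, that contains $Q_0:=(-2,2)\times(0,2)$ and whose boundary meets the road along one segment $[-\ell,\ell']$. We set
$$
I:=(-\ell,\ell'),\qquad \Gamma:=\partial Q\setminus(I\times\{0\}),\qquad
\cH:=H^1_0(I)\times\{z\in H^1(Q):\ z=0\text{ on }\Gamma\}.
$$
Define the positive weights
$$
\kappa:=d\,w^2e^{cx/d}\ \text{ in }Q,\qquad
\kappa_0:=aD\,w_0^2e^{cx/d},\quad \kappa_1:=\nu\,w_0w\,e^{cx/d}\ \text{ on }I .
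$$
For $Z\in\cH$, write $Z=e^{cx/d}\,\Xi W$ with $\Xi=(\xi_0,\xi)\in\cH$. With $e_1=(1,0)$ and $\gamma$ as in \eqref{gamma}, put
\begin{equation}\label{flow}
\begin{aligned}
J&:=d(z\nabla w-w\nabla z)+cwz\,e_1=-\kappa\nabla\xi,\\
j&:=aD(z_0w_0'-w_0z_0')+acw_0z_0=-\kappa_0(\xi_0'+\gamma\xi_0),\\
E&:=\nu(wz_0-w_0z)=\kappa_1(\xi_0-\xi).
\end{aligned}
\end{equation}
These are the fluxes in the field, along the road, and from the road into the field. For a smooth pair $\Sigma=(\sigma_0,\sigma)$ we have $B(W,\Sigma Z)=0$. Subtracting this from $B(\Sigma W,Z)$ gives
\begin{equation}\label{bform}
B(\Sigma W,Z)=-\int_QJ\cdot\nabla\sigma-\int_Ij\sigma_0'+\int_IE(\sigma_0-\sigma)=:b(\Sigma,\Xi).
\end{equation}
By density, this holds for all $\Sigma\in H^1(I)\times H^1(Q)$.

\begin{lemma}\label{green}
For every admissible $Q$, there is $Z\in\cH$, $Z\geq0$, such that
\begin{equation}\label{Z}
B(T,Z)=t_0(0)\qquad\text{for all }T\in\cH .
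\end{equation}
Moreover, $z_0(0)\leq C_0$ with $C_0$ independent of $Q$. If $Q^-:=Q\cap\{x<0\}$ is a Lipschitz domain, then $\|Z\|_{\cH}$ is bounded by a constant that depends on $Q$ only through $Q^-$.
\end{lemma}

\begin{proof}
\step{Step 1. A weak maximum principle.}
Let $\Sigma\in H^1(I)\times H^1(Q)$ satisfy $\Sigma^+\in\cH$ and $b(\Sigma,\Xi)\leq0$ for all non-negative $\Xi\in\cH$. We show that $\Sigma\leq0$, following \cite[Theorem 8.1]{GT}. Take $\Xi=(\Sigma-k)^+$ with $k\geq0$. The exchange term is non-negative, so
$$
\int_Q\kappa|\nabla\xi|^2+\int_I\kappa_0|\xi_0'|^2\leq|\gamma|\int_I\kappa_0|\xi_0'|\,\xi_0 .
$$
Since $\|\xi_0\|_\infty\leq C\|\xi_0'\|_2$, we get $\|\xi_0'\|_2\leq C|A_k|^{1/2}\|\xi_0'\|_2$, where $A_k:=\{\sigma_0>k,\ \sigma_0'\neq0\}$. If $\max\sigma_0>0$, then $|A_k|\to0$ as $k\nearrow\max\sigma_0$. This forces $\xi_0=0$ for some $k<\max\sigma_0$, which is absurd. Hence $\sigma_0\leq0$, and the choice $k=0$ gives $\sigma\leq0$.

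\step{Step 2. Existence, positivity and an integral bound.}
On $\cH$, the form $b$ is the sum of a coercive form and of the compact form $\gamma\int\kappa_0\sigma_0'\xi_0$. By Step 1 and the Fredholm alternative, the problems associated with $b$ and with its adjoint are uniquely solvable. Thus there is $\Xi\in\cH$ with
\begin{equation}\label{Xi}
b(\Sigma,\Xi)=\sigma_0(0)\qquad\text{for all }\Sigma\in\cH .
\end{equation}
As $w_0(0)=1$, this is \eqref{Z}.

Given a non-negative pair $(F_0,F)$ in $L^2$, let $T\in\cH$ solve $B(T,Y)=\int F_0y_0+\int Fy$ for all $Y\in\cH$. Step 1, applied to $-T/W$, gives $T\geq0$. Hence $\int F_0z_0+\int Fz=t_0(0)\geq0$, which shows that $Z\geq0$. For $(F_0,F)=(0,\zeta)$, Step 1 applied to $(T-P)/W$ gives $T\leq P$, and therefore
\begin{equation}\label{L1}
\int_Q\zeta z\leq p_0(0).
\end{equation}

\step{Step 3. The bound at the pole.}
Fix a smooth function $t$ supported in $(-2,2)\times[0,2)$ such that, on $y=0$, we have $t\geq0$, $d\partial_yt=\nu t$, and $t=1$ for $|x|\leq1$. Taking $T=(0,t)$ in \eqref{Z} and using \eqref{L1}, we find
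$$
\nu\int_{-1}^1z_0\leq-\int_{Q_0}z\,(d\Delta t+c\partial_xt+Vt)\leq C\int_{Q_0}z\leq C.
$$
Taking $T=(t_0,0)$ shows that $-Dz_0''+cz_0'+\mu z_0\geq0$ on $I$. So, on $(0,2)$, the function $z_0$ lies above the solution of this ODE with boundary values $z_0(0)$ and $0$. It follows that $z_0(0)\leq C\int_0^1z_0\leq C_0$.

\step{Step 4. The energy bound.}
Take $T=Z$ in \eqref{Z}. The drift terms integrate to zero, and $V\leq-\delta$ outside $Q^-$. Hence
$$
\int_Q\big(d|\nabla z|^2+\delta z^2\big)+aD\int_I|z_0'|^2+\nu\int_I(z_0-z)^2\leq C_0+C\int_{Q^-}z^2 .
$$
For every $\e>0$, we have $\int_{Q^-}z^2\leq\e\int_{Q^-}|\nabla z|^2+C(\e,Q^-)\big(\int_{Q^-}z\big)^2$, and the last integral is controlled by \eqref{L1}. This bounds the left-hand side. The trace inequality, applied to $z$ extended by zero to $\Omega$, then bounds $\|z_0\|_{L^2(I)}$.
\end{proof}

\subsubsection{Truncation of the stream function}

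Let $Z$ be given by Lemma \ref{green}, and let $J,j,E$ be the fluxes \eqref{flow}. We use the notation
$$
\theta(s):=\min\{\max\{s,0\},1\}.
$$

\begin{lemma}\label{planar}
There are a vector field $\tilde J$ on $Q$ and a function $\tilde\jmath$ on $I$, with $|\tilde J|\leq|J|$ and $|\tilde\jmath|\leq|j|$, such that
\begin{equation}\label{unit}
\int_Q\tilde J\cdot\nabla\chi+\int_I\tilde\jmath\,\partial_x\chi=-\chi(0,0)
\end{equation}
for every Lipschitz function $\chi$ on $\overline Q$ that vanishes on $\Gamma$, and
\begin{equation}\label{energy}
\int_Q\frac{|\tilde J|^2}\kappa+\int_I\frac{\tilde\jmath^{\,2}}{\kappa_0}\leq z_0(0)\,e^{\gamma^+\ell+\gamma^-\ell'} .
\end{equation}
\end{lemma}

The point is that only one half of the road appears in \eqref{energy}. For a fast road, the bound does not depend on $\ell'$.

\begin{proof}
\step{Step 1. The stream function.}
The function $z$ solves an elliptic equation with a Robin condition on $I$ whose datum $\nu z_0$ is H\"older-continuous. Hence $z$ is $C^1$ up to $I$. By \eqref{bform} and \eqref{Xi},
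$$
\operatorname{div}J=0\ \text{ in }Q,\qquad J_2=E\ \text{ on }I,\qquad j'+E=\delta_{0}\ \text{ on }I,
$$
where $\delta_0$ is the Dirac mass at the origin. Since $Q$ is simply connected, $J=(\partial_y\Psi,-\partial_x\Psi)$ for some function $\Psi$, which is $C^1$ up to $I$ and has $\nabla\Psi\in L^2(Q)$. Its trace $\psi:=\Psi(\cdot,0)$ satisfies $\psi'=-E\in L^2(I)$. We can therefore fix the additive constant so that
\begin{equation}\label{jpsi}
j=\psi-\one_{\{x<0\}}\quad\text{on }I .
\end{equation}

Let $\Phi:\R\to\R$ be continuous and piecewise affine, with finitely many pieces. The field $\Phi'(\Psi)J$ has stream function $\Phi(\Psi)$. Consequently, for every $\chi\in H^1(Q)$ vanishing on $\Gamma$,
\begin{equation}\label{div}
\int_Q\Phi'(\Psi)J\cdot\nabla\chi=\int_I\chi\,(\Phi(\psi))' .
\end{equation}
Indeed, this is the divergence theorem if $\chi$ is smooth and vanishes near $\Gamma$, and the general case follows by density.

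Take $\chi=\xi$. By \eqref{flow}, we have $\nabla\xi=-J/\kappa$ in $Q$, while on $I$ we have $\xi=\xi_0+\psi'/\kappa_1$ and $-\xi_0'=j/\kappa_0+\gamma\xi_0$. Integrating by parts the term $\xi_0(\Phi(\psi))'$, with $\xi_0\in H^1_0(I)$, we obtain
$$
\int_Q\Phi'(\Psi)\frac{|J|^2}\kappa+\int_I\Phi'(\psi)\frac{E^2}{\kappa_1}+\int_I\Big(\frac j{\kappa_0}+\gamma\xi_0\Big)\Phi(\psi)=0 .
$$
Recall that $\xi_0\geq0$. If $\Phi$ is non-decreasing and $\gamma\Phi\geq0$, it follows that
\begin{equation}\label{key}
\int_Q\Phi'(\Psi)\frac{|J|^2}\kappa+\int_I\frac{j\,\Phi(\psi)}{\kappa_0}\leq0 .
\end{equation}

\step{Step 2. The truncated flow.}
Define
$$
\tilde J:=\one_{\{0<\Psi<1\}}J,\qquad \tilde\jmath:=\theta(\psi)-\one_{\{x<0\}} .
$$
By \eqref{jpsi}, $\tilde\jmath$ is the projection of $j$ on $[0,1]$ for $x>0$, and on $[-1,0]$ for $x<0$. Thus $|\tilde\jmath|\leq|j|$ and $j\tilde\jmath\geq\tilde\jmath^{\,2}$. Identity \eqref{unit} follows from \eqref{div} with $\Phi=\theta$ and an integration by parts on $I$. Let $\mathcal E$ denote the left-hand side of \eqref{energy}.

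\step{Step 3. The case $\gamma\geq0$.}
Apply \eqref{key} with $\Phi(s)=(s-1)^+$. Since $j>0$ wherever $\psi>1$, we deduce that $\psi\leq1$. Hence $j\leq0$ on $(-\ell,0)$. By \eqref{flow}, the function $e^{\gamma x}\xi_0$ is non-decreasing there, so $\xi_0(x)\leq e^{\gamma|x|}\xi_0(0)$.

Now apply \eqref{key} with $\Phi=\theta$, for which $\Phi(\psi)=\tilde\jmath+\one_{\{x<0\}}$. This gives
$$
\mathcal E\leq-\int_{-\ell}^0\frac j{\kappa_0}=\xi_0(0)+\gamma\int_{-\ell}^0\xi_0\leq\xi_0(0)\,e^{\gamma\ell}.
$$

\step{Step 4. The case $\gamma<0$.}
Apply \eqref{key} with $\Phi(s)=\min\{s,0\}$. Since $j<0$ wherever $\psi<0$, we deduce that $\psi\geq0$. Hence $j\geq0$ and $\xi_0(x)\leq e^{|\gamma|x}\xi_0(0)$ on $(0,\ell')$. The choice $\Phi=\theta-1$, for which $\Phi(\psi)=\tilde\jmath-\one_{\{x>0\}}$, gives
$$
\mathcal E\leq\int_0^{\ell'}\frac j{\kappa_0}=\xi_0(0)+|\gamma|\int_0^{\ell'}\xi_0\leq\xi_0(0)\,e^{|\gamma|\ell'} .
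$$
Since $\xi_0(0)=z_0(0)$, the proof is complete.
\end{proof}

\subsubsection{Choice of the domains}

\begin{proof}[Proof of Proposition \ref{liouville}]
For a Lipschitz function $\chi$, let
$$
\cC(\chi):=\int_Q\kappa|\nabla\chi|^2+\int_I\kappa_0|\partial_x\chi|^2 .
$$
Below, $\ell,\ell',R\geq2$, and $C$ does not depend on these parameters. Since $W$ is bounded, $\kappa$ and $\kappa_0$ are at most $Ce^{cx/d}$. Therefore the function $\chi_1:=\theta(x+y+\ell)$ satisfies
$$
\cC(\chi_1)\leq Ce^{-c\ell/d}
$$
whatever the height of $Q$.

\step{First case: $D\geq d$.}
Let $\alpha,\beta$ be as in Lemma \ref{decay}(i), let $k:=c/(d\beta)$, and take
$$
Q:=\{0<y<2R+kx^+,\ -\ell-y<x<\ell'\},
$$
$$
\chi_2:=\theta\Big(2-\frac{y-kx^+}R\Big),\qquad \chi_3:=\theta(\ell'-x).
$$
The function $\chi_2$ equals $1$ on the road, and its gradient is supported in $\{R\leq y-kx^+\leq2R\}$. In this set $\beta y\geq cx^+/d$, so Lemma \ref{decay} gives $\kappa\leq Ce^{-c|x|/d}$. Hence $\cC(\chi_2)\leq C/R$.

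The product $\chi_1\chi_2\chi_3$ vanishes on $\Gamma$ and equals $1$ at the origin. We insert it in \eqref{unit}, and we use \eqref{energy} and the Cauchy--Schwarz inequality for the terms containing $\nabla\chi_1$ and $\nabla\chi_2$. We get
$$
1\leq Ce^{\gamma\ell/2}\Big(e^{-c\ell/d}+\frac1R\Big)^{1/2}+\int_{Q\cap\{x>\ell'-1\}}|J|+\int_{\ell'-1}^{\ell'}|j| .
$$
By \eqref{flow} and Lemma \ref{decay}, the last two terms are at most $C(2R+k\ell')^{1/2}e^{-\alpha\ell'}\|Z\|_\cH$. The set $Q^-$ does not depend on $\ell'$, so Lemma \ref{green} shows that these terms vanish as $\ell'\to+\infty$. Letting next $R\to+\infty$, we find
$$
1\leq Ce^{(\gamma-c/d)\ell}=Ce^{-c\ell/D}.
$$
This is false for large $\ell$.

\step{Second case: $D<d$.}
Let $\alpha$ be as in Lemma \ref{decay}(ii), and take
$$
Q:=\{0<y<2R,\ -\ell-y<x<\ell'+y\},\qquad \chi_2:=\theta\Big(2-\frac yR\Big),\qquad\chi_3:=\theta(\ell'+y-x).
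$$
For $x\geq0$, the weights $\kappa,\kappa_0$ are at most $Ce^{-(2\alpha-c/d)x}$. Hence $\cC(\chi_2)\leq C/R$ and $\cC(\chi_3)\leq Ce^{-(2\alpha-c/d)\ell'}$. Applying \eqref{unit} and \eqref{energy} to $\chi_1\chi_2\chi_3$ yields
$$
1\leq Ce^{|\gamma|\ell'}\Big(e^{-c\ell/d}+\frac1R+e^{-(2\alpha-c/d)\ell'}\Big).
$$
Letting $\ell,R\to+\infty$, we obtain $1\leq Ce^{(c/D-2\alpha)\ell'}$. Since $\alpha>c/2D$, this is false for large $\ell'$.
\end{proof}

\subsection{The persistence/extinction dichotomy}

\begin{proof}[Proof of Theorem \ref{main}]
After a translation, we may assume that $m\leq-\delta$ for $x\geq0$, with $\delta>\delta_\star$. For $S'\geq S$, the constant pair $(S',S')$ is a supersolution. The solution issued from it decreases to a stationary solution $\overline U=(\overline u,\overline v)$, which lies above every non-negative stationary solution bounded by $S'$. Set $V:=g(x,y,\overline v)$. Then $\cL_V\overline U=0$, and $V\leq m$ by \eqref{KPP}.

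\step{Statement (ii).}
Let $\lambda_1\geq0$ and suppose that $\overline U\not\equiv0$. Then $\overline U$ is positive. The eigenfunction $P=(\phi_0,\phi)$ of Proposition \ref{gpe} satisfies $\cL_VP\geq(m-V)\phi$, and the right-hand side is continuous and positive on $\overline\Omega$. This contradicts Proposition \ref{liouville}. Hence $\overline U\equiv0$ for every $S'$, and the statement follows by comparison.

\step{Statement (i).}
Let $U=(u,v)$ be a positive bounded stationary solution, and take $S'$ larger than both of its components. If $U\not\equiv\overline U$, then $U<\overline U$. In that case $\cL_VU=(g(x,y,v)-V)v$ is continuous and positive on $\overline\Omega$, which again contradicts Proposition \ref{liouville}. Thus $U=\overline U$. Since the same $S'$ can be used for two given solutions, uniqueness follows.

Let now $\lambda_1<0$, and choose $R$ with $\lambda_1^R<0$. A solution with a non-zero datum is positive at time $1$. At that time it lies between a small multiple of the eigenfunction associated with $\lambda_1^R$, extended by zero, and a constant pair $(S',S')$. The solutions issued from these two pairs converge monotonically to positive bounded stationary solutions, which coincide by uniqueness. This proves both existence and convergence.
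\end{proof}

\subsection{Comparison behind a line}

\begin{proof}[Proof of Theorem \ref{behind}]
We may assume that $L=0$. Write $U_i=(u_i,v_i)$ and $g_i:=g(x,y,v_i)$. Choose $M$ larger than $\delta_\star$, than $\sup|g_1|+\sup|g_2|$, and than the Lipschitz constant of $f$ with respect to $v$ on the range of $v_1$ and $v_2$. The function
$$
F:=(M+g_2)(v_2-v_1)^+\one_{\{x<0\}}
$$
is bounded, non-negative and locally Lipschitz-continuous, because $v_2\leq v_1$ on $x=0$.

The source term in $\cL_{-M}(U_2-U_1)$ is $g_2v_2-g_1v_1+M(v_2-v_1)$. It is non-positive where $v_2\leq v_1$. Where $v_2>v_1$, we have $g_2<g_1$, so it is at most $(M+g_2)(v_2-v_1)$. Thus $\cL_{-M}(U_2-U_1)\leq F$ for $x<0$. By Lemma \ref{PL},
$$
U_2-U_1\leq W:=G_{-M}F\qquad\text{for }x\leq0 .
$$

Suppose that $W\not\equiv0$. Then $W$ is positive and solves $\cL_VW=0$ with $V:=F/w-M$. Where $F>0$, the last inequality gives $-M\leq V\leq g_2<g_1$. Elsewhere, and in particular for $x\geq0$, we have $V=-M<g_1$. Hence $V$ is bounded, and $\cL_VU_1=(g_1-V)v_1$ is continuous and positive on $\overline\Omega$. This contradicts Proposition \ref{liouville} with $\delta=M$. Therefore $W\equiv0$, and the result follows.
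\end{proof}

\section{Influence of a slow road on an unbounded niche}\label{sec:slow}

In this section we prove Theorem \ref{sharp}. The case $\delta<0$ is elementary. Take $f=\e v-v^2$ with $0<\e\leq\min\{-\delta,\ c^2/(4\max\{d,D\})\}$. The pair $(\e,\e)$ is a stationary solution. On the other hand, the pair whose components are both equal to $e^{-cx/(2\max\{d,D\})}$ shows that $\lambda_1\geq0$. The case $\delta=0<\delta_\star$ follows by increasing $\delta$. From now on we assume that $0<\delta<\delta_\star$.

\subsection{An environment made of corridors}

Let $\alpha>c/d$ be defined by $d\alpha^2-c\alpha=\delta$. The condition $\delta<\delta_\star$ means that $2\alpha<c/D$. We fix $\tau>1$ and then $\e>0$ such that
\begin{equation}\label{param}
\alpha(\tau+1)<\frac cD,\qquad \e<\alpha-\frac cd,\qquad 6\e\tau^2<(\tau-1)\Big(\frac cD-\alpha(\tau+1)\Big).
\end{equation}
We assume that $\mu\leq c\e$. Next we choose $\eta>0$ small and $\varpi\geq1$ large so that
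\begin{equation}\label{omega}
\omega:=\Big(\Big(\alpha-\frac c{2d}\Big)^2+\frac{\pi^2}{4\varpi^2}\Big)^{1/2}
\quad\text{satisfies}\quad \omega\sqrt{1+\eta^2}\leq\alpha-\frac c{2d}+\e .
\end{equation}
Set
$$
k_n:=\tau^n,\qquad b_n:=(0,\eta k_n),\qquad r:=x^++y/\eta,\qquad \rho:=1+\varpi\sqrt{1+\eta^{-2}} .
$$
The $n$-th \emph{corridor} is the set $\{|r-k_n|<\rho\}$. It joins the point $b_n$ to the point $(k_n,0)$ of the road. For a constant $M>\delta$, to be fixed in the proof of Lemma \ref{back}, define
$$
V_0:=-\delta-(M-\delta)\,\theta\Big(\min_{n\geq1}|r-k_n|-\rho+1\Big).
$$
Thus $-M\leq V_0\leq-\delta$, with $V_0=-M$ outside the corridors and $V_0=-\delta$ where $|r-k_n|\leq\rho-1$.

Let $0\leq\varphi\leq1$ be a smooth non-zero function supported in the unit disc. Let $\varphi_n:=\varphi(\cdot-b_n)$, and let $\mathcal D_n$ be the unit disc centered at $b_n$. We write $G:=G_{V_0}$ and $G_n:=G\varphi_n$. We only consider large $n$, and the constants $C$ do not depend on $n$. The value of a pair at a point of $\Omega$ means the value of its field component. Since $V_0\geq-M$, comparison with the Dirichlet problem in the disc of radius $2$ around $b_n$ gives
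\begin{equation}\label{diag}
G_n\geq1/C\quad\text{on }\mathcal D_n .
\end{equation}

The next two lemmas show that the patch $\mathcal D_n$ receives much more from $\mathcal D_{n+1}$ than from all the preceding patches together.

\begin{lemma}\label{forward}
On $\mathcal D_n$, we have $G_{n+1}\geq C^{-1}\exp\big(-(\alpha-c/d)k_n-(\alpha+3\e)k_{n+1}\big)$.
\end{lemma}

\begin{proof}
Let $T:=G_{n+1}$, so that $T\geq0$ and $\cL_{-M}T\geq0$. We use the following local fact. A lower bound for $t$ on a disc of radius $1/2$, or for $t_0$ on an interval of length $1$, propagates to both components within any fixed distance, at the cost of a fixed factor. To see this, compare $T$ with the solution at time $1$ of the linear evolution problem with potential $-M$, issued from a bump function. That problem is invariant under horizontal translations. Far from the road, one uses instead the Dirichlet problem in a disc.

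Consider the segment from $b_i$ to $(k_i,0)$, for $i=n$ or $i=n+1$. After shortening it at both ends by a fixed length, it is the axis of a rectangle of half-width $\varpi$, contained in $\{x>0,\ y>0\}$, on which $V_0=-\delta$. The length $H$ of this rectangle is at most $k_i\sqrt{1+\eta^2}$. In it, $\hat t:=e^{cx/2d}t$ satisfies $\Delta\hat t\leq(\alpha-c/2d)^2\hat t$. We compare $\hat t$ with a multiple of
$$
\cos\Big(\frac{\pi s_2}{2\varpi}\Big)\sinh\big(\omega(H-s_1)\big),
$$
where $s_1\in(0,H)$ and $s_2\in(-\varpi,\varpi)$ are the coordinates along and across the axis, with either orientation. By \eqref{omega} and the local fact, a lower bound for $\hat t$ near one end of the segment yields the same bound near the other end, multiplied by $C^{-1}e^{-(\alpha-c/2d+\e)k_i}$.

Starting from \eqref{diag} and following the corridor $n+1$, we obtain $t_0(k_{n+1})\geq C^{-1}e^{-(\alpha+\e)k_{n+1}}$. On the road, $-Dt_0''-ct_0'+\mu t_0\geq0$, and $e^{\mu x/c}$ is a subsolution of this ODE that vanishes at $-\infty$. Since $\mu\leq c\e$, it follows that
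$$
t_0\geq C^{-1}e^{-(\alpha+2\e)k_{n+1}}\quad\text{on }[0,k_{n+1}].
$$
Following the corridor $n$ from $(k_n,0)$ to $b_n$ costs a further factor $C^{-1}e^{-(\alpha-c/d+\e)k_n}$. This gives the result.
\end{proof}

\begin{lemma}\label{back}
One can choose $M$ and $K>0$ so that, with $\zeta:=e^{-K(|x|+y)}$ and for all large $n_0$ and $n\geq n_0$,
$$
G\zeta+\sum_{n_0\leq i<n}G_i\leq Cn\,e^{-A_n}\quad\text{on }\mathcal D_n,
$$
where $C$ is independent of $n_0$ and
$$
A_n:=(\alpha-\e)k_{n-1}+\frac cD(k_n-k_{n-1})+\Big(\alpha-\e-\frac cd\Big)k_n .
$$
\end{lemma}

\begin{proof}
We use a weighted energy estimate in the manner of Agmon \cite{Ag}.

\step{Step 1. The weight.}
Put $\alpha':=\alpha-\e$, $\alpha'':=\alpha'-c/d$, $k':=k_{n-1}+\rho$ and $k'':=k_n-\rho$. Let $h_0$ be the continuous function on $[0,+\infty)$ with $h_0(0)=0$ and slopes $\alpha'$ on $(0,k')$, $c/D$ on $(k',k'')$, and $0$ afterwards. With $\vartheta:=\theta\big((r-k')/(k''-k')\big)$, define
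$$
h:=h_0(r)-\alpha'(1-\vartheta)\frac y\eta+\alpha''\vartheta\,\big[(k''-x^+)^+-(k''-r)^+\big].
$$
The function $h$ is bounded. Where $0<\vartheta<1$, the quantity $y/\eta$ and the bracket are at most $k''$, and $k''/(k''-k')$ is bounded for large $n$. Hence $h$ has a Lipschitz constant $\Lambda$ independent of $n$ and $M$. Moreover,
$$
h=h_0(x^+)\ \text{ on the road},\qquad h=\alpha'x^+\ \text{ if }r\leq k',\qquad
h=h_0(k'')+\alpha''(k''-x^+)^+\ \text{ if }r\geq k''.
$$
In particular, $h(0,0)=0$, $h(b_i)=0$ for $i<n$, and $h(b_n)\geq A_n-C$.

We fix $M:=\delta+d\Lambda^2+c\Lambda$ and $K:=\Lambda+1$. In every corridor, $\nabla h$ is equal to $0$, $\alpha'e_1$ or $-\alpha''e_1$, and so $d|\nabla h|^2-c\partial_xh\leq d\alpha'^2-c\alpha'<\delta$. Outside the corridors, $V_0=-M$. On the road, $0\leq\partial_xh\leq c/D$. Therefore
\begin{equation}\label{eik}
c\partial_xh-d|\nabla h|^2-V_0\geq1/C\ \text{ in }\Omega,\qquad c\partial_xh-D(\partial_xh)^2\geq0\ \text{ on the road}.
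\end{equation}

\step{Step 2. The estimate.}
Let $F:=\zeta+\sum_{n_0\leq i<n}\varphi_i$ and $T:=GF\in H^1(\R)\times H^1(\Omega)$. We have $\|e^hF\|_2\leq Cn$. Test the system against $e^{2h}T$, and discard the gradient terms of $e^hT$ and the exchange term, which are non-negative. This gives
$$
\int_\Omega\big(c\partial_xh-d|\nabla h|^2-V_0\big)e^{2h}t^2+a\int_\R\big(c\partial_xh-D(\partial_xh)^2\big)e^{2h}t_0^2\leq\int_\Omega e^{2h}Ft .
$$
By \eqref{eik}, $\|e^ht\|_2\leq Cn$. On the disc of radius $2$ around $b_n$, we have $h\geq A_n-C$ and $F=\zeta\leq e^{-h}$. Interior elliptic estimates conclude the proof.
\end{proof}

\subsection{Steady states that the eigenvalue does not detect}

\begin{proof}[Proof of Theorem \ref{sharp} for $0<\delta<\delta_\star$]
Let $\e_n:=e^{-\e k_n}$. By \eqref{param}, the quantity
$$
A_n-(\alpha-c/d)k_n-(\alpha+4\e)k_{n+1}
$$
is a positive multiple of $\tau^n$. By Lemmas \ref{forward} and \ref{back}, we can thus fix $n_0$ so large that the discs $\mathcal D_n$, $n\geq n_0$, are disjoint and
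\begin{equation}\label{dom}
G\zeta+\sum_{n_0\leq i<n}G_i\leq2^{-n-1}\e_{n+1}G_{n+1}\quad\text{on }\mathcal D_n,\ \text{ for all }n\geq n_0.
\end{equation}
All sums below run over $n\geq n_0$.

\step{Step 1. The growth rate.}
Define
$$
W:=\sum\e_nG_n,\qquad m:=V_0+\frac1w\sum\e_n\varphi_n .
$$
Then $W$ is positive and bounded, and $\cL_mW=0$. In particular $\lambda_1\geq0$. Outside the discs $\mathcal D_n$, we have $m=V_0\leq-\delta$. By \eqref{diag}, $m$ is bounded. Harnack's inequality and interior estimates then give $|\nabla w|\leq Cw$ on these discs, so $m$ is Lipschitz-continuous.

Take $\beta_1>0$ small, and then $\beta_2>0$ small. The two pairs $e^{\pm\beta_2x}(1+d\beta_1/\nu,\ e^{-\beta_1y})$ are supersolutions of \eqref{lin} with potential $V_0$ and source $\frac\delta2e^{\pm\beta_2x-\beta_1y}$. Each of these sources dominates a positive multiple of $\sum\e_n\varphi_n$. Lemma \ref{PL} gives $w\leq Ce^{-\beta_2|x|-\beta_1y}$. We can therefore fix an integer $N\geq2$ and a constant $C_1$ such that $w^N\leq C_1\zeta$. We take $f:=mv-v^N$, which satisfies our standing assumptions.

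\step{Step 2. A supersolution.}
Let $P:=G\zeta+\sum2^{-n}\e_nG_n$. On $\mathcal D_n$, inequality \eqref{dom} gives
$$
p-2^{-n}w\leq G\zeta+\sum_{n_0\leq i<n}G_i-2^{-n-1}\e_{n+1}G_{n+1}\leq0 .
$$
Consequently,
$$
\cL_mP=\zeta+\sum\e_n\varphi_n\Big(2^{-n}-\frac pw\Big)\geq\zeta,
\qquad \frac pw(b_n)\leq2^{-n}.
$$

\step{Step 3. Conclusion.}
For $s>0$, the pair $sW$ is a stationary supersolution of \eqref{mf}. The solution $U(t)$ issued from it decreases to a stationary solution $U_s=(u_s,v_s)\geq0$. The difference $sW-U(t)$ vanishes at $t=0$ and solves the linear evolution problem with potential $m$ and source $v^N\leq C_1s^N\zeta$. By comparison, it stays below $C_1s^NP$. Hence
$$
sW-C_1s^NP\leq U_s\leq sW .
$$
It follows that $v_s(b_n)/w(b_n)\to s$ as $n\to+\infty$. The $U_s$, $s>0$, are therefore distinct positive bounded stationary solutions.
\end{proof}

\section{Influence of a road on an expanding niche}\label{sec:front}

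Let $\lambda_H(c)$ be the generalized principal eigenvalue for $m\equiv1$. By \cite[Lemma 4.4]{BDR2}, $\lambda_H(c)<0$ for $0\leq c<c_H$, and $\lambda_H(c)\geq0$ for $c\geq c_H$.

\begin{proof}[Proof of Corollary \ref{front}]
\step{Statement (i).}
If $c<c_H$, Proposition \ref{gpe} provides a half-disc on which the principal eigenvalue $\lambda$ for $m\equiv1$ is negative. Translate this half-disc to the left until $m\geq1+\lambda/2$ on it. Small multiples of the translated eigenfunction are then generalized subsolutions of \eqref{mf}, so a positive bounded stationary solution exists. By Theorem \ref{main}(ii), we must have $\lambda_1<0$, and Theorem \ref{main}(i) applies.

\step{Statement (ii).}
Since $m\leq1$, the definition of the eigenvalues gives $\lambda_1\geq\lambda_H(c)\geq0$ for $c\geq c_H$. Theorem \ref{main}(ii) applies.

To prove the last assertion, fix a disc $\mathcal D$ with closure in $\Omega$, so large that the Dirichlet principal eigenvalue of $-d\Delta$ on $\mathcal D$ is less than $1/4$. The density in the fixed frame, $\hat v(t,x,y):=v(t,x-ct,y)$, solves $\partial_t\hat v-d\Delta\hat v=m(x-ct,y)\hat v-\hat v^2$. After some time $t_0>0$, we have $m(x-ct,y)\geq1/2$ on $\mathcal D$. A small multiple of the Dirichlet eigenfunction is then a subsolution in $\mathcal D$, and lies below $\hat v(t_0,\cdot)$. It remains below $\hat v$ for all later times.
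\end{proof}

\section{Conclusion}

For a road with $D\geq d/2$, the boundedness of the niche matters in one direction only. Once the environment is unfavorable ahead, the generalized principal eigenvalue determines all bounded steady states and the fate of all bounded populations, whatever happens sideways and behind. A slower road can relay individuals from one favorable patch to the next, and thereby sustain a population that the eigenvalue predicts to vanish. This is ruled out when the mortality ahead exceeds $c^2(d-2D)/4D^2$, and no smaller constant works for all exchange rates and all reaction terms.

Some questions remain open. We have not treated the borderline case $m_+=-\delta_\star$. The example of Section \ref{sec:slow} uses a small rate $\mu$ and a high power $N$, so the threshold may be lower for given exchange rates or for logistic competition. Finally, Lemma \ref{planar} uses the fact that the road bounds a planar field. It does not cover several roads, a road between two different fields, or higher dimensions.

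\end{document}
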